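\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

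\title{Toric invariance of vertical systems via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu and Henriksson determined when the positive zero sets of a vertically parametrized system are unions of cosets of a given torus, when the number of cosets is generically finite, and how the cosets can be counted. We give a short elementary proof of their theorem. Solving the system for some of its parameters turns the zero sets into level sets of an explicit map. The invariance criterion then comes from comparing the coefficients of two linear forms, and generic finiteness from the fact that $m+1$ Laurent polynomials in $m$ variables are algebraically dependent. The argument needs no complexification, no dimension theory of varieties and no form of Sard's theorem. It also gives the versions of the theorem over $\RR^*$ and $\CC^*$.
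\end{abstract}

\maketitle

\section{Introduction}

A monomial parametrization reduces many questions about a variety to linear algebra. This is one reason for the interest in reaction networks whose positive steady states have such a parametrization \cite{HJ72,CDSS09,PDSC12}. The steady state equations of a network form a \term{vertically parametrized system}, or \term{vertical system} \cite{FHP25}. This is a system
\[F=C(\kappa\circ x^M),\qquad C\in\RR^{s\times m},\quad M\in\ZZ^{n\times m},\]
in variables $x=(x_1,\dots,x_n)$ and parameters $\kappa=(\kappa_1,\dots,\kappa_m)$, where $\circ$ is the entrywise product. Let $\VV_{>0}(F_\kappa)$ be the set of zeros in $\RR^n_{>0}$ for the parameter value $\kappa$, and let $\Z_{>0}$ be the set of $\kappa\in\RR^m_{>0}$ for which there is such a zero.

A matrix $A\in\ZZ^{d\times n}$ defines the subgroup $\T_A^{>0}=\{t^A:t\in\RR^d_{>0}\}$ of $\RR^n_{>0}$. The system is \term{invariant} with respect to $A$ if $\VV_{>0}(F_\kappa)$ is a union of cosets of $\T_A^{>0}$ for every $\kappa\in\RR^m_{>0}$. A nonempty finite union of cosets is called \term{locally toric}.

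\begin{example}\label{ex:running}
We will illustrate the proof on the system
\[F=\left[\begin{array}{l}
\kappa_1x_1x_2+\kappa_2x_3-\kappa_3x_1^2-\kappa_4x_2^2-\kappa_5x_1^3\\[2pt]
\kappa_2x_3-\kappa_5x_1^3
\end{array}\right].\]
It is invariant with respect to $A=[\,1\ \ 1\ \ 3\,]$, although its first entry is not homogeneous for these weights. Each positive zero set consists of at most two cosets.
\end{example}

Feliu and Henriksson \cite{FH24} showed that invariance and generic finiteness of the number of cosets can be decided by linear algebra. Their criterion for finiteness assumes the rank condition
\begin{equation}\label{eq:rank}
\rk(C\diag(w)M^\top)=\rk(C)\quad\text{for some }w\in\ker(C),
\end{equation}
which was studied in \cite{FHP25}. The purpose of this note is to give a simpler proof of their main result \cite[Thm.~A]{FH24}, which reads as follows.

\begin{maintheorem}[Feliu--Henriksson]\label{thm:main}
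Let $F=C(\kappa\circ x^M)$ be a vertical system such that $\ker(C)$ contains a positive vector, and let $A\in\ZZ^{d\times n}$.
\begin{enumerate}[label=(\roman*)]
\item (Invariance) $F$ is invariant with respect to $A$ if and only if $AM_i=AM_j$ whenever some row of the reduced row echelon form of $C$ is nonzero in both positions $i$ and $j$.
\item (Finiteness) Assume invariance and \eqref{eq:rank}. The number of $\T_A^{>0}$-cosets in $\VV_{>0}(F_\kappa)$ is finite for generic $\kappa\in\Z_{>0}$ if and only if $\rk(C)+\rk(A)=n$.
\item (Counting) Assume invariance. For all $\kappa\in\RR^m_{>0}$ and $b\in A(\RR^n_{>0})$,
\[\VV_{>0}(F_\kappa)=\bigsqcup_{\alpha\in\VV_{>0}(F_\kappa,\,Ax-b)}\alpha\circ\T_A^{>0}.\]
\end{enumerate}
\end{maintheorem}

The proof in \cite{FH24} works with complex varieties. For (i), invariance is transferred to $\CC^*$, using that the incidence variety is smooth and irreducible and that its positive points are therefore Zariski dense. It is then analyzed through the circuits of the column matroid of $C$ and of its dual. For (ii), the cosets are compared with the irreducible components of the complex zero set. This step relies on the generic nondegeneracy theorem \cite[Thm.~3.7]{FHP25}, which in turn uses the theorem on the dimension of fibers and Sard's theorem.

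Another approach replaces $F$ by equations on a polytope in $\ker(C)$. M\"uller and Regensburger \cite{MR23} describe the zero sets as unions of cosets in this way. Banaji and Feliu \cite{BF24} characterize local toricity with a related construction, in a paper that also draws on \cite{FHP25}. Recently, M\"uller \cite{Mul26} proved generic finiteness without algebraic geometry, by combining Sard's theorem with an inductive analysis at the boundary of the polytope. His result allows real exponents, which our argument for (ii) does not. Its exceptional set is a closed null set, whereas Theorem~\ref{thm:main}(ii) asks for an algebraic one.

We solve the system for $\rk(C)$ of its parameters, so that every zero set becomes a level set of a map $\varphi$ that is linear in the other parameters (Section~\ref{sec:level}). By this linearity, the level sets are invariant exactly when each monomial of $\varphi$ is, which is part (i) (Section~\ref{sec:invariance}). Hence $\varphi$ depends on $x$ only through $n-\rk(A)$ monomials, whose values label the cosets. If this number equals $\rk(C)$, counting monomials shows that each label satisfies a nonzero polynomial equation with coefficients in $\RR[\kappa]$. If it is larger, the implicit function theorem produces infinitely many cosets. This is part (ii) (Section~\ref{sec:local}). Part (iii) follows from Birch's theorem, as in \cite{FH24}. We have nothing to simplify there, and include the classical proof in Section~\ref{sec:counting}. Section~\ref{sec:scalars}, which is not needed for Theorem~\ref{thm:main}, recovers the finer statements over $\RR^*$ and $\CC^*$ from the body of \cite{FH24}.

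The individual devices are known. Solving a vertical system for its pivot parameters, and the resulting Jacobian identity, appear in the work of Feliu and Sadeghimanesh on Kac--Rice formulas \cite{FS22}. The normal form of $C$ that we use also serves Checa and Kaihnsa \cite[\S2]{CK26} in their study of \eqref{eq:rank} and of the components of the matroid. Rewriting a system in invariant monomials is standard \cite{HL12}, and \cite[Rem.~4.10]{FH24} notes that (i) makes it possible. Lemma~\ref{lem:dependence} is a textbook fact. What we add is the observation that these devices suffice to prove (i) and (ii).

\subsection*{Notation and conventions}
The $j$th column of $M$ is $M_j$, and $x^M$ is the vector with entries $x^{M_j}=\prod_k x_k^{M_{kj}}$. The all-ones vector is $\one$, the functions $\exp$ and $\log$ act entrywise, and $\partial_x$ denotes the Jacobian matrix with respect to $x$. ``Open'' refers to the Euclidean topology. ``Generic'' refers to the Zariski topology: a property holds for generic $\kappa\in\Z$ if there is a polynomial $g$, not identically zero on $\Z$, such that it holds for all $\kappa\in\Z$ with $g(\kappa)\neq0$. We use freely that a nonzero Laurent polynomial cannot vanish on a nonempty open set.

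\section{Zero sets as level sets}\label{sec:level}

Row operations on $C$ and deletion of zero rows preserve the zero sets, $\ker(C)$ and condition \eqref{eq:rank}. After renumbering the parameters along with the columns of $C$ and $M$, we may therefore assume that $C$ is in the reduced row echelon form
\[C=[\,I_s\ \ {-Q}\,],\qquad s=\rk(C),\qquad Q=(q_{ij})_{1\le i\le s<j\le m}.\]
Write $\kappa=(\mu,\lambda)$, where $\mu=(\kappa_1,\dots,\kappa_s)$ and $\lambda=(\kappa_{s+1},\dots,\kappa_m)$, and define $\varphi=(\varphi_1,\dots,\varphi_s)$ by
\[\varphi_i(\lambda,x)=\sum_{j>s}q_{ij}\,\kappa_j\,x^{M_j-M_i}.\]
The $i$th entry of $F$ is $x^{M_i}(\kappa_i-\varphi_i(\lambda,x))$, so
\begin{equation}\label{eq:level}
F_\kappa(x)=0\quad\Longleftrightarrow\quad\varphi(\lambda,x)=\mu.
\end{equation}
By the product rule, at a zero $x$ of $F_\kappa$ the $i$th row of $\partial_xF_\kappa$ is $-x^{M_i}\partial_x\varphi_i$. Since $\partial_xF_\kappa=C\diag(\kappa\circ x^M)M^\top\diag(x)^{-1}$, we get
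\begin{equation}\label{eq:jacobian}
\rk\partial_x\varphi(\lambda,x)=\rk\big(C\diag(\kappa\circ x^M)M^\top\big)\quad\text{whenever }F_\kappa(x)=0.
\end{equation}

\section{Characterization of invariance}\label{sec:invariance}

It is no harder to treat invariance on an open set of parameters, so we do that.

\begin{theorem}\label{thm:invariance}
Let $\U\subseteq\RR^m_{>0}$ be an open set that meets $\Z_{>0}$. Then $\VV_{>0}(F_\kappa)$ is a union of $\T_A^{>0}$-cosets for all $\kappa\in\U$ if and only if
\begin{equation}\label{eq:criterion}
A(M_j-M_i)=0\quad\text{whenever }q_{ij}\neq0.
\end{equation}
\end{theorem}

\begin{proof}
For $t\in\RR^d_{>0}$ we have
\begin{equation}\label{eq:difference}
\varphi_i(\lambda,x\circ t^A)-\varphi_i(\lambda,x)=\sum_{j>s}q_{ij}\,x^{M_j-M_i}\big(t^{A(M_j-M_i)}-1\big)\,\kappa_j.
\end{equation}
If \eqref{eq:criterion} holds, this difference is zero, and the zero sets are unions of cosets by \eqref{eq:level}.

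Conversely, fix a point $x$ that is a positive zero for some parameter in $\U$. The set $\Lambda=\{\lambda:(\varphi(\lambda,x),\lambda)\in\U\}$ is open and nonempty. For $\lambda\in\Lambda$, the point $x$ is a zero for the parameter $(\varphi(\lambda,x),\lambda)$, and hence so is $x\circ t^A$. Thus \eqref{eq:difference} is a linear form in $\lambda$ that vanishes on $\Lambda$, and its coefficients are zero. If $q_{ij}\neq0$, this says that $t^{A(M_j-M_i)}=1$ for all $t$, which gives \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
A positive vector $w\in\ker(C)$ lies in $\Z_{>0}$, because $F_w(\one)=Cw=0$. So Theorem~\ref{thm:invariance} applies to $\U=\RR^m_{>0}$. The $i$th row of $C$ has support $\{i\}\cup\{j:q_{ij}\neq0\}$, so \eqref{eq:criterion} is the condition in (i).
\end{proof}

\begin{example}
In Example~\ref{ex:running}, subtracting the second entry from the first leads to
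\[\varphi=\big(\kappa_3\,x_1x_2^{-1}+\kappa_4\,x_1^{-1}x_2,\ \ \kappa_5\,x_1^3x_3^{-1}\big).\]
Invariance holds exactly when $A$ annihilates $(1,-1,0)$ and $(3,0,-1)$, that is, when its rows are multiples of $(1,1,3)$.
\end{example}

\section{Locally toric zero sets}\label{sec:local}

Assume from now on that \eqref{eq:criterion} holds. Put $\ell=n-\rk(A)$, and let the columns of $B\in\ZZ^{n\times\ell}$ be a basis of the lattice $\ker(A)\cap\ZZ^n$. By \eqref{eq:criterion}, every exponent of $x$ in $\varphi$ lies in this lattice. Hence
\[\varphi(\lambda,x)=\psi(\lambda,x^B)\]
for a tuple $\psi$ of Laurent polynomials in $\lambda$ and $y=(y_1,\dots,y_\ell)$.

In logarithmic coordinates, $x\mapsto x^B$ is the linear map $B^\top$, which is surjective with kernel $\row(A)$. So $x\mapsto x^B$ is a submersion of $\RR^n_{>0}$ onto $\RR^\ell_{>0}$ whose fibers are the $\T_A^{>0}$-cosets. By \eqref{eq:level}, the cosets in $\VV_{>0}(F_\kappa)$ correspond bijectively to the points of
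\[Y_\kappa=\{y\in\RR^\ell_{>0}:\psi(\lambda,y)=\mu\}.\]
Moreover, the chain rule and \eqref{eq:jacobian} give
\begin{equation}\label{eq:jacobian2}
\rk\partial_y\psi(\lambda,x^B)=\rk\big(C\diag(\kappa\circ x^M)M^\top\big)\quad\text{whenever }F_\kappa(x)=0.
\end{equation}

We are left with $s$ equations in $\ell$ unknowns. Finiteness will come from the following count.

\begin{lemma}\label{lem:dependence}
Let $f_0,\dots,f_N$ be Laurent polynomials in $N$ variables over a field. Then $P(f_0,\dots,f_N)=0$ for some nonzero polynomial $P$ over that field.
\end{lemma}

\begin{proof}
Consider the $(D+1)^{N+1}$ products $f_0^{a_0}\cdots f_N^{a_N}$ with $0\le a_i\le D$. There is an integer $c$, independent of $D$, such that their exponent vectors lie in $[-cD,cD]^N$. So the products belong to a vector space of dimension $(2cD+1)^N$, and for large $D$ they are linearly dependent.
\end{proof}

\begin{theorem}\label{thm:local}
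With the notation above, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $\ell=s$, there is a nonzero polynomial $g$ such that $Y_\kappa$ is finite whenever $g(\kappa)\neq0$.
\item If \eqref{eq:rank} holds, then $\ell\ge s$, and $\Z_{>0}$ contains a nonempty open set $\U$. If in addition $\ell>s$, then $\U$ can be chosen so that $Y_\kappa$ is infinite for all $\kappa\in\U$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $k\le s$. The $m+1$ Laurent polynomials $\psi_1,\dots,\psi_s,\kappa_{s+1},\dots,\kappa_m,y_k$ involve only the $m$ variables $(\lambda,y)$. By Lemma~\ref{lem:dependence}, there is a nonzero $P_k\in\RR[\kappa,T]$ such that $P_k(\psi(\lambda,y),\lambda,y_k)=0$ identically. In particular,
\[P_k(\kappa,y_k)=0\quad\text{for all }\kappa\text{ and all }y\in Y_\kappa.\]
Let $g\in\RR[\kappa]$ be the product of the leading coefficients of $P_1,\dots,P_s$ as polynomials in $T$. If $g(\kappa)\neq0$, each $P_k(\kappa,T)$ has finitely many roots, so $Y_\kappa$ is finite.

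(b) By \eqref{eq:rank}, some $s\times s$ minor of $C\diag(w)M^\top$ is a nonzero polynomial function of $w\in\ker(C)$. The positive vectors form a nonempty open subset of $\ker(C)$, so we may take $w$ in \eqref{eq:rank} to be positive. Since $F_w(\one)=0$, the point $(\kappa,y)=(w,\one)$ solves $\psi(\lambda,y)=\mu$, and $\partial_y\psi$ has rank $s$ there by \eqref{eq:jacobian2}. Hence $\ell\ge s$. By the implicit function theorem, the equation can be solved near this point for $s$ coordinates of $y$, while $\kappa$ ranges over an open neighborhood $\U\subseteq\RR^m_{>0}$ of $w$ and the other $\ell-s$ coordinates range freely near $1$. These solutions are close to $\one$ and hence positive. So for $\kappa\in\U$ the set $Y_\kappa$ is nonempty, and it is infinite if $\ell>s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The equality $\rk(C)+\rk(A)=n$ means $\ell=s$. Take $\U\subseteq\Z_{>0}$ from Theorem~\ref{thm:local}(b); no nonzero polynomial vanishes on all of $\U$. If $\ell=s$, part (a) therefore shows that $Y_\kappa$ is finite for generic $\kappa\in\Z_{>0}$. Otherwise $\ell>s$, and $Y_\kappa$ is infinite throughout $\U$, so it is not generically finite.
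\end{proof}

\begin{example}
In Example~\ref{ex:running}, take $y_1=x_1x_2^{-1}$ and $y_2=x_1^3x_3^{-1}$. Then $\psi=(\kappa_3y_1+\kappa_4y_1^{-1},\,\kappa_5y_2)$, and we can use
\[P_1=\kappa_3T^2-\kappa_1T+\kappa_4,\qquad P_2=\kappa_5T-\kappa_2.\]
There are two cosets, one coset or none, according as $\kappa_1^2-4\kappa_3\kappa_4$ is positive, zero or negative.
\end{example}

\section{Counting cosets}\label{sec:counting}

The next lemma is known as Birch's theorem \cite{Bir63}. The convexity proof is the classical one from reaction network theory; see \cite{HJ72} and \cite[Prop.~B.1]{Fei95}.

\begin{lemma}\label{lem:birch}
For all $x,c\in\RR^n_{>0}$, the coset $x\circ\T_A^{>0}$ contains exactly one point $\alpha$ with $A\alpha=Ac$.
\end{lemma}

\begin{proof}
The logarithm identifies the coset with the affine space $E=\log(x)+\row(A)$. Let $h(u)=\sum_{k=1}^n(\exp(u_k)-c_ku_k)$. Since $c_k>0$, the $k$th summand is strictly convex, is bounded below, and tends to $+\infty$ as $|u_k|\to\infty$. Hence $h|_E$ attains a minimum and has no other critical point. A point $u\in E$ is critical exactly when the gradient $\exp(u)-c$ is orthogonal to $\row(A)$, that is, when $A\exp(u)=Ac$.
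\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Write $b=Ac$ with $c$ positive. By invariance, $\VV_{>0}(F_\kappa)$ is a disjoint union of cosets. By Lemma~\ref{lem:birch}, each of them contains exactly one solution of $Ax=b$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Real and complex zeros}\label{sec:scalars}

Let $(\GG,\KK)$ be one of $(\RR_{>0},\RR)$, $(\RR^*,\RR)$ and $(\CC^*,\CC)$. Let $C$ have entries in $\KK$, and assume that $\ker(C)\cap\GG^m\neq\varnothing$. Define $\VV_\GG(F_\kappa)$, $\Z_\GG$ and $\T_A^\GG$ by replacing $\RR_{>0}$ with $\GG$. Section~\ref{sec:level} applies without change, and we keep its notation.

A \term{circuit} of $C$ is a minimal support of a nonzero vector of $\ker(C)$. Lying in a common circuit generates an equivalence relation on $\{1,\dots,m\}$, whose classes are the \term{components} of the column matroid. In the next theorem we do not assume \eqref{eq:criterion}. Since its last two conditions involve neither $\GG$ nor $\U$, it contains Theorems~3.7 and~4.7 of \cite{FH24}.

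\begin{theorem}\label{thm:invarianceG}
For an open set $\U\subseteq\GG^m$ that meets $\Z_\GG$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\VV_\GG(F_\kappa)$ is a union of $\T_A^\GG$-cosets for all $\kappa\in\U$.
\item Condition \eqref{eq:criterion} holds.
\item The map $j\mapsto AM_j$ is constant on each component of the column matroid of $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Leftrightarrow$ (b): Replace $\RR_{>0}$ with $\GG$ in the proof of Theorem~\ref{thm:invariance}. That proof only needs $\GG$ to be an open subgroup of $\KK^*$.

(b) $\Rightarrow$ (c): Each row of $C$ is supported in one level set of $j\mapsto AM_j$. So a vector of $\ker(C)$ stays in $\ker(C)$ when its entries outside a given level set are replaced with zeros. By minimality, each circuit lies in one level set.

(c) $\Rightarrow$ (b): As $\ker(C)$ consists of the vectors $(Q\lambda,\lambda)$, the set $\{j\}\cup\{i:q_{ij}\neq0\}$ is a circuit for every $j>s$.
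\end{proof}

For the last theorem we need one half of Jacobi's classical criterion.

\begin{lemma}\label{lem:jacobi}
If $f_1,\dots,f_m\in\KK[z_1^{\pm},\dots,z_N^{\pm}]$ are algebraically independent, then their Jacobian matrix has an $m\times m$ minor that is not identically zero.
\end{lemma}

\begin{proof}
Adjoin variables $z_k$ to the family as long as it remains independent. We obtain $f=(f_1,\dots,f_r)$, where $r\le N$ by Lemma~\ref{lem:dependence}, such that each $z_k$ satisfies a nonzero relation $P(f,z_k)=0$. Choose $P$ of least degree in its last argument $T$. This degree is positive by independence, so $(\partial P/\partial T)(f,z_k)\neq0$ by minimality. Differentiating the relation shows that $dz_k$ lies in the span of $df_1,\dots,df_r$ over $\KK(z)$. These $r\le N$ vectors thus span a space of dimension $N$, so they are linearly independent.
\end{proof}

\begin{theorem}\label{thm:localG}
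If \eqref{eq:criterion} holds, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Condition \eqref{eq:rank} holds, and $\rk(C)+\rk(A)=n$.
\item Condition \eqref{eq:rank} holds, and $\VV_\GG(F_\kappa)$ is a finite union of $\T_A^\GG$-cosets for generic $\kappa\in\Z_\GG$.
\item For all $\kappa$ in some nonempty open set $\U\subseteq\GG^m$, the set $\VV_\GG(F_\kappa)$ is a nonempty finite union of $\T_A^\GG$-cosets.
\end{enumerate}
\end{theorem}

\begin{proof}
Define $\ell$, $B$ and $\psi$ as in Section~\ref{sec:local}, and now let $Y_\kappa=\{y\in\GG^\ell:\psi(\lambda,y)=\mu\}$. The quotient of $\ZZ^n$ by $\ker(A)\cap\ZZ^n$ is torsion-free, so $B$ extends to a unimodular matrix $[\,B\ B'\,]$. The automorphism $x\mapsto(x^B,x^{B'})$ of $\GG^n$ takes $\T_A^\GG$ to $\{\one\}\times\T_{AB'}^\GG$. Since $AB'$ has rank $n-\ell$, the group $\T_{AB'}^\GG$ contains $\exp(\KK^{n-\ell})$, which has finite index in $\GG^{n-\ell}$. Thus $x\mapsto x^B$ is a submersion onto $\GG^\ell$ whose fibers are finite unions of cosets. It follows that \eqref{eq:jacobian2} remains valid. It also follows that $\VV_\GG(F_\kappa)$ is nonempty exactly when $Y_\kappa$ is, and is a finite union of cosets exactly when $Y_\kappa$ is finite.

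(a) $\Rightarrow$ (b) $\Rightarrow$ (c): The proof of Theorem~\ref{thm:local} now applies over $\GG$, with the holomorphic implicit function theorem if $\KK=\CC$. Under \eqref{eq:rank}, its second part shows that $\Z_\GG$ contains a nonempty open set. Together with its first part, this gives (a) $\Rightarrow$ (b). Removing the zeros of a nonzero polynomial from this open set gives (b) $\Rightarrow$ (c).

(c) $\Rightarrow$ (a): Consider the map $\Phi(\lambda,y)=(\psi(\lambda,y),\lambda)$ on $\GG^{m-s}\times\GG^\ell$. Its image contains $\U$, so its entries are algebraically independent. By Lemma~\ref{lem:jacobi}, its Jacobian has rank $m$ at some point of the nonempty open set $\Phi^{-1}(\U)$. At that point $\partial_y\psi$ has rank $s$. Hence $\ell\ge s$, and \eqref{eq:rank} holds by \eqref{eq:jacobian2}. If $\ell>s$, the implicit function theorem would make $Y_\kappa$ infinite for the corresponding $\kappa\in\U$. So $\ell=s$.
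\end{proof}

For real $C$, condition \eqref{eq:rank} says that certain real polynomials do not all vanish on $\ker(C)$, so it is the same over $\RR$ and over $\CC$. Hence (a) is unchanged when $\GG$ is replaced with $\CC^*$, and Theorem~\ref{thm:localG} contains \cite[Thm.~5.3]{FH24}.

\end{document}
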